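\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\x}{\mathsf x}
\newcommand{\e}{\mathbf e}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\lcm}{\operatorname{lcm}}

\title[Maps without short separating cycles]{The scaling limit of planar maps without short separating cycles,\\ {\footnotesize\em with an application to 4- and 5-connected triangulations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

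\begin{abstract}
Let $F\subset\{3,4,\dots\}$ be any non-empty set and let $2\le L\le\max(4,\min F)$. We prove that uniform planar maps with face degrees in $F$ and no separating cycle of length at most $L$ converge to the Brownian sphere in the Gromov--Hausdorff--Prokhorov (GHP) topology. This covers $d$-irreducible maps for every $d\ge3$, as well as 4-connected and 5-connected triangulations, the last two levels of connectivity that a triangulation can have. The case $F=\{4\}$, $L=4$ is a theorem of Fleurat (2025). The proof needs neither a host model nor a growth coupling. It rests on (i) slice decompositions in the style of Bouttier and Guitter (2014); and (ii) the convergence of globally centered discrete snakes (Addario-Berry, Donderwinkel, Goldschmidt and Mitchell, 2025).
\end{abstract}

\maketitle

\section{Introduction}

Connectivity constraints on planar maps are usually expressed by forbidding short separating cycles. Such constraints are expected to be invisible at large scales, apart from a constant factor in the distances. Fleurat \cite{Fl} confirmed this for irreducible quadrangulations. In this article we confirm it for irreducible maps of every order, with any set of face degrees, and for maps with triangular faces we go one step beyond irreducibility.

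\subsection{Irreducible and highly connected maps}

Maps are planar and cycles are simple. A cycle is \emph{separating} if there is a vertex strictly on each of its two sides. Given a set $F$ and an integer $L$, let $\cM_n$ be the set of rooted maps with $n$ edges, with all face degrees in $F$, and with no separating cycle of length at most $L$. This set is empty unless $\gcd F$ divides $2n$. We write $d_M$ for the graph distance of a map $M$, and $\mu_M$ for the uniform probability measure on its vertex set $V(M)$.

\begin{thm}\label{thm:main}
Let $F\subset\{3,4,\dots\}$ be non-empty, finite or infinite, and let $2\le L\le\max(4,\min F)$. There is a constant $c=c(F,L)\in(0,\infty)$ such that the following holds as $n\to\infty$ with $2n$ divisible by $\gcd F$. The set $\cM_n$ is eventually non-empty, and its uniformly random element $M_n$ satisfies
\[
\Bigl(V(M_n),\ \frac{1}{c\,n^{1/4}}\,d_{M_n},\ \mu_{M_n}\Bigr)\longrightarrow(\mathbf S,\mathbf d,\boldsymbol\mu)
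\]
in distribution for the GHP topology, where $(\mathbf S,\mathbf d,\boldsymbol\mu)$ is the Brownian sphere.
\end{thm}

For $L=\min F=d$, these are the \emph{$d$-irreducible maps} of \cite{BG14}: the girth is at least $d$ and every $d$-cycle bounds a face. For $L=4$ and $3\in F$, the constraint also bears on cycles that are longer than the smallest faces. These two regimes are our concern. For $L<\min F$ the constraint is only one of girth, and the proof covers it at no extra cost.

The constant is given by \eqref{eq:c}. For $F=\{4\}$ and $L=4$ we find $c^4=4$, in agreement with \cite[Theorem~1.7]{Fl}. A large triangulation is $q$-connected exactly when it has no separating cycle shorter than $q$, so the case $F=\{3\}$ gives the following.

\begin{cor}\label{cor:tri}
Let $q\in\{4,5\}$. The uniform rooted $q$-connected triangulation with $v$ vertices, with distances multiplied by $c_qv^{-1/4}$, converges to the Brownian sphere for the GHP topology. Here $c_4=(3/8)^{1/4}$ and $c_5\in(0,\infty)$.
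\end{cor}

A simple triangulation has a vertex of degree at most $5$, and a simple quadrangulation has one of degree at most $3$. Hence $\cM_n$ is eventually empty if $F=\{3\}$ and $L\ge5$, or if $F=\{4\}$ and $L\ge6$. As quadrangulations have no $5$-cycle, Theorem~\ref{thm:main} leaves no value $L\ge2$ open for these two families.

\subsection{Earlier work}

Convergence to the Brownian sphere goes back to Le~Gall \cite{LG13} and Miermont \cite{Mi13}. Under connectivity constraints, it was obtained for simple triangulations and quadrangulations by Addario-Berry and Albenque \cite{ABA}, for irreducible quadrangulations by Fleurat \cite{Fl}, and for non-separable maps by Stufler \cite{St}.

The last two works find their model, with a random size, as the giant component of a host model whose limit is known. To fix the size, Fleurat applies a Tauberian theorem, whose monotonicity hypothesis is supplied by the growth coupling of \cite{AB}. Stufler passes through a smaller core shared by the two models. Neither route seems available in our generality. Emptying the separating $4$-cycles of a triangulation leaves quadrangular faces, so it does not produce a 5-connected triangulation. The same obstacle arises for $d$-angulations with $d\ge5$.

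We therefore encode the constrained maps directly by labelled trees. Several ingredients are borrowed. For $L\le\min F$, the decomposition of Section~\ref{sec:I} is a repackaging of that of Bouttier and Guitter \cite{BG14}, whose annular construction we also adapt. Its extension to $L=4$, $3\in F$ was guided by Fusy's model of 5-regular trees \cite{Fu} for 5-connected triangulations, a family first counted in \cite{GWW}. The limit is identified by Le~Gall's re-rooting argument \cite[Section~8]{LG13}. As in \cite{ABA}, the labels do not give exact distances, and one has to control how geodesics wind. Lastly, our trees encode maps with a boundary. We close it with a fixed pattern whose number of occurrences is concentrated, following Fleurat's treatment of the hexagon \cite[Section~8]{Fl}.

\subsection{Organisation of the article}

Section~\ref{sec:structure} reduces Theorem~\ref{thm:main} to four lemmas. Section~\ref{sec:I} builds the tree encoding and Section~\ref{sec:II} finds its scaling limit. Section~\ref{sec:III} compares labels with distances. Sections~\ref{sec:IV} and~\ref{sec:V} pass from discs to spheres, and Section~\ref{sec:conclusion} says what is left open.

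\section{Structure of the proof of Theorem~\ref{thm:main}}\label{sec:structure}

We speak of the \emph{exceptional case} if $L=4$ and $3\in F$, and of the \emph{ordinary case} if $L\le\min F$. Let $\iota=2$ if all elements of $F$ are even, and $\iota=1$ otherwise. If $\iota=2$ then all cycles have even length, and we may assume that $L$ is even. Set
\[
k=L+\iota ,
\]
the smallest length that a separating cycle can have.

A plane map is \emph{admissible} if its inner faces have degrees in $F$ and no cycle of length at most $L$ \emph{surrounds} a vertex, that is, has it strictly inside. If a cycle of length $l$ has no vertex on one side, then the faces on that side satisfy $\sum(\deg-2)=l-2$. So in an admissible map or in a map of $\cM_n$, a cycle of length at most $L$ bounds a face or, in the exceptional case only, two adjacent triangles. In particular these maps are simple, and in the ordinary case their girth is at least $L$.

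A \emph{disc} is a loopless plane map whose outer face is bounded by a cycle. Its \emph{perimeter} is the length of that cycle, and its \emph{size} $|X|$ is the sum of its inner face degrees. The size $s$ of an admissible disc of perimeter $m$ is \emph{$m$-feasible}, meaning that $\gcd F$ divides $s$ and $s\equiv m \pmod 2$. When $\iota$ divides $m$, these integers form one class modulo $g=\lcm(2,\gcd F)$.

Let $\cP_s$ be the set of pairs $(\Delta,o)$, where $\Delta$ is an admissible disc of perimeter $k$ and size $s$ with a marked boundary edge, and $o$ is an inner vertex. Let $(\Delta_s,o)$ be uniform in $\cP_s$, where $s\to\infty$ through $k$-feasible values. The letter $C$ denotes positive constants that may change from line to line.

We recall the definition of the Brownian sphere. Let $\e$ be a normalized Brownian excursion. Given $\e$, let $Z$ be the continuous centered Gaussian process on $[0,1]$ with covariance $\min_{[r,r']}\e$. For a function $f$ and $r\le r'$, set
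\[
\delta^\circ_f(r,r')=f(r)+f(r')-2\max\Bigl(\min_{[r,r']}f,\ \min_{[0,r]\cup[r',1]}f\Bigr).
\]
Let $\delta^*$ be the largest pseudo-metric on $[0,1]$ that is at most $\delta_Z^\circ$ and vanishes whenever $\e(r)=\e(r')=\min_{[r,r']}\e$. The Brownian sphere is the associated metric space, equipped with the image of Lebesgue measure. We use its re-rooting invariance \cite[Section~7]{LG13} in the following form: if $U,U'$ are uniform on $[0,1]$ and $U,U',(\e,Z)$ are independent, then
\begin{equation}\label{eq:reroot}
\delta^*(U,U')\overset{(\mathrm d)}{=}-\min Z .
\end{equation}

\subsection{Steps I and II: A labelled tree and its limit}

\begin{lemma}\label{lem:coding}
There are constants $t_c,c>0$ such that $|\cP_s|\sim C\,t_c^{-s}s^{-3/2}$ and the following holds with $a_s=c\,(s/2)^{1/4}$. One can couple $(\Delta_s,o)$ with a plane tree, each node of which is assigned a vertex of $\Delta_s$, and with a random function $Z_s$. Let $\e_s$ be the suitably rescaled contour function of the tree, and $v_s(r)$ the vertex assigned to the node visited at time $r\in[0,1]$. Then:
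\begin{enumerate}
\item[(i)] $(\e_s,Z_s)\to(\e,Z)$ in distribution, for the uniform topology;
\item[(ii)] $d_{\Delta_s}(v_s(r),v_s(r'))/a_s\le\delta^\circ_{Z_s}(r,r')+o_\PP(1)$, uniformly in $r,r'$;
\item[(iii)] each vertex $u$ has a time $r(u)$ such that $d_{\Delta_s}(u,v_s(r(u)))=o_\PP(a_s)$ uniformly in $u$, and the empirical law of these times tends in probability to Lebesgue measure.
\end{enumerate}
\end{lemma}

\subsection{Step III: The distance to the boundary}

One lower bound on distances will suffice.

\begin{lemma}\label{lem:distance}
In this coupling, $d_{\Delta_s}(o,\partial\Delta_s)/a_s=-\min Z_s+o_\PP(1)$.
\end{lemma}

\subsection{Step IV: A cap}

\begin{lemma}\label{lem:cap}
There is an admissible disc $G$ of perimeter $k$, with at least one inner vertex, whose gluing to any admissible disc of perimeter $k$ gives a map with no separating cycle of length at most $L$.
\end{lemma}

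We mark a boundary edge of $G$, and an inner vertex called its \emph{centre}. An \emph{occurrence} of $G$ in a map is an orientation-preserving isomorphism from $G$ onto one side of a cycle.

\subsection{Step V: Removing the boundary}

Let $s=2n-|G|$, which is $k$-feasible. Let $M'_n\in\cM_n$ be obtained by gluing $G$ to $\Delta_s$, matching the marked edges, and choosing a uniform root.

\begin{lemma}\label{lem:remove}
\emph{(i)} The triple formed by $M'_n$, the glued occurrence of $G$ and the vertex $o$ is at total variation distance $o(1)$ from the triple formed by $M_n$, a uniform occurrence and a conditionally independent uniform vertex.

\emph{(ii)} The empirical law of the times $r(u)$, where $u$ runs with multiplicity over the centres in $\Delta_s$ of the occurrences in $M_n'$, tends in probability to Lebesgue measure.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:remove}(i) it is enough to treat $M_n'$. Note that $a_s\sim cn^{1/4}$, and put $\delta_n(r,r')=d_{M_n'}(v_s(r),v_s(r'))/a_s$. By Lemma~\ref{lem:coding}(i)--(ii) and the triangle inequality, these functions are asymptotically equicontinuous. Along a subsequence, $(\e_s,Z_s,\delta_n)$ therefore converges in distribution to some $(\e,Z,\delta)$, where $\delta\le\delta_Z^\circ$ is a continuous pseudo-metric. Moreover $\delta_n$ vanishes on pairs of times that visit the same node. As in \cite[Proposition~3.3]{LG07}, it follows that $\delta(r,r')=0$ whenever $\e(r)=\e(r')=\min_{[r,r']}\e$. Hence $\delta\le\delta^*$.

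Sample a new uniform vertex and a new uniform occurrence in $M'_n$. By Lemmas~\ref{lem:coding}(iii) and~\ref{lem:remove}(ii), the distance between them, divided by $a_s$, converges in distribution to $\delta(U,U')$. By Lemma~\ref{lem:remove}(i) it has the same limit law as $d_{\Delta_s}(o,\partial\Delta_s)/a_s$. By Lemma~\ref{lem:distance} and \eqref{eq:reroot}, this is the law of $\delta^*(U,U')$. Since $\delta\le\delta^*$ and both are continuous, $\delta=\delta^*$ almost surely.

So $\delta_n\to\delta^*$ along the whole sequence. By Lemma~\ref{lem:coding}(iii), every vertex is within $o_\PP(a_s)$ of the range of $v_s$, and $\mu_{M_n'}$ is at vanishing Prokhorov distance from the image of Lebesgue measure under $v_s$. The description of the GHP distance by correspondences and couplings \cite[Section~6]{Mi09} now gives the theorem. \qed

\section{Step I: Decomposing discs into wedges}\label{sec:I}

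\subsection{Gluing along a convex boundary}

Let $\Sigma$ be a path or a cycle on the outer boundary of a plane map $X$. An \emph{ear} is a self-avoiding path of $X$ with distinct ends on $\Sigma$, and with no edge and no other vertex on $\Sigma$. We call $\Sigma$ \emph{convex} in $X$ if every ear is strictly longer than the distance in $\Sigma$ between its ends.

\begin{lemma}\label{lem:glue}
Glue two admissible maps $X$ and $Y$ along $\Sigma$, and assume that $\Sigma$ is convex in $X$. Let $\gamma$ be a cycle of length at most $L$ that lies neither in $X$ nor in $Y$. Then we are in the exceptional case, and either $\gamma$ bounds two adjacent inner triangles, or
\begin{itemize}
\item[$(*)$] $\gamma$ consists of one edge of $Y$ and of an ear of $X$ of length $3$ whose ends are at distance $2$ in $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Replace each ear of $X$ used by $\gamma$ with a shortest path of $\Sigma$. This gives a closed walk in $Y$ of length less than $L$. It uses some edge exactly once, so it contains a cycle. This is impossible in the ordinary case. In the exceptional case the walk is a triangle. Then $\gamma$ has length $4$ and contains a single ear, which was shortened by exactly one. If the ear has length $3$, we get $(*)$. If it has length $2$, it forms a triangle with an edge of $\Sigma$, and both triangles are inner faces.
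\end{proof}

\subsection{Wedges}

\begin{defin}
A \emph{wedge} of \emph{tilt} $m\ge1$ is a disc with two marked boundary vertices, the \emph{corner} $o$ and the \emph{apex} $z$. They split the boundary into a \emph{right side} $\rho=(\rho_0=o,\dots,\rho_p=z)$, with $p\ge1$, and a \emph{left side} $\lambda=(\lambda_0=o,\dots,\lambda_{p+m}=z)$. We require that:
\begin{enumerate}
\item[(W1)] $\rho$ is the unique shortest path from $o$ to $z$;
\item[(W2)] $\lambda$ is shortest among the self-avoiding paths from $o$ to $z$ with the same first edge.
\end{enumerate}
The first edge of $\rho$ is the \emph{base}. The wedge is \emph{prime} if $\lambda$ is shortest among all self-avoiding paths from $o$ to $z$ that do not start with the base.
\end{defin}

Prime wedges of tilt $m$ are the $m$-slices of \cite{BG14}. Every wedge of tilt $1$ is prime. We write $\x$ for the single triangle, seen as a wedge of tilt $1$. Wedges are drawn with $o$ on top, so that ``leftmost'' means closest to $\lambda$.

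The \emph{height} $h(v)$ of a vertex $v\ne o$ is its distance to $z$ once $o$ is deleted; it may be infinite. The height of an edge at $o$ is that of its other end. A path is \emph{descending} if $h$ drops by one at each step that does not leave from $o$. A \emph{record} is an edge at $o$ that is strictly lower than all the edges at $o$ to its left.

The \emph{product} $XY$ of two wedges is obtained by identifying their corners and gluing the right side of $X$ to the left side of $Y$, edge by edge, until one of them is exhausted. Its apex is the end of the longer of these two sides. Tilts add up.

\begin{lemma}\label{lem:factor}
A product of wedges is a wedge, and every wedge is a product of primes in a unique way. The prime factors are separated by the leftmost descending paths that start with the records.
\end{lemma}

\begin{proof}
In a product, add constants to the heights of the factors so that they agree on the glued sides and vanish at the apex. The resulting function changes by at most one along an edge, and from each vertex where it is finite there is a descending path to the apex. So it is the height of the product. Properties (W1) and (W2) follow from those of the factors. So does the description of the records and leftmost paths when the factors are prime, and this gives uniqueness.

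Conversely, cut a wedge along these leftmost paths. The extreme ones are $\lambda$ and $\rho$. Two consecutive ones coincide after their first meeting, because all vertices between them are higher than the meeting point. The region between them satisfies (W2) since its left side is descending. It satisfies (W1) since its right side is leftmost and starts with a record. It is prime since there is no record in between.
\end{proof}

\begin{lemma}\label{lem:product}
In the ordinary case, a product $X_1\cdots X_q$ of admissible primes is admissible. In the exceptional case, it is admissible if and only if $X_iX_{i+1}$ is admissible whenever $X_{i+1}=\x$ and $X_i$ is a prime of tilt $1$ other than $\x$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume by induction that $X=X_1\cdots X_{q-1}$ is admissible, and let $Y=X_q$. The glued path is convex in $X$ by (W1), so only a cycle $\gamma$ of the form $(*)$ can be an obstruction. Its edge in $Y$ shortens the left side of $Y$. As $Y$ is prime, this edge is the base, and so $Y=\x$.

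The ear of $\gamma$ is then a path of length $3$ in $X$ from $o$ to $\rho_2$ that avoids $\rho_1$. By (W1), its first edge is exactly one unit higher than the base of $X$, and it is descending. Hence $X_{q-1}$ has tilt $1$, and the ear lies weakly to the right of the leftmost path bounding $X_{q-1}$ on the left. That path therefore avoids $\rho_1$ too. So $X_{q-1}\ne\x$, and $\gamma$ lies in $X_{q-1}X_q$.
\end{proof}

\subsection{Letters and rules}

In the ordinary case, a \emph{letter} is an admissible prime, $\cU_m$ is the class of letters of tilt $m$, and a \emph{word} is a non-empty sequence of letters. In the exceptional case we make three changes:
\begin{itemize}
\item $\x$ remains a letter, but is removed from $\cU_1$;
\item the admissible products $A\x$ with $A\in\cU_1$ are added to $\cU_2$ as single letters;
\item in a word, no letter of $\cU_1$ is directly followed by $\x$.
\end{itemize}
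In both cases, Lemmas~\ref{lem:factor} and~\ref{lem:product} show that the product is a bijection from words to admissible wedges. We identify the two.

\begin{prop}\label{prop:rules}
\emph{(a)} Let $m\le L-2$. A letter of $\cU_m$ with $p=1$ is a single face. Moving the corner from $o$ to $\rho_1$ is a bijection from the other letters of $\cU_m$ to the words of tilt $m+2$. In the exceptional case with $m=2$, the image consists only of those words that do not start with $\x$.

\emph{(b)} Let $m\ge L-1$. The letters of $\cU_m$ are in bijection with the following data: a degree $j\in F$; a sequence of $j-1$ increments in $\{+1,0,-1\}$ with sum $-m-1$; a word of tilt $1$ for each increment $0$; and either nothing or a word of tilt $2$ for each increment $-1$. The letter is made of these words and of one face of degree $j$.
\end{prop}

\begin{proof}
(a) A letter $A\x$ has $p\ge2$, since otherwise its boundary would be a $4$-cycle surrounding a vertex. A prime with $p=1$ has perimeter $m+2\le L$, and its base is on no shorter cycle. So it is a single face.

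Let now $p\ge2$. Moving the corner gives a wedge, of tilt $m+2$, as soon as every path from $o$ to $z$ avoiding $\rho_1$ has length at least $p+m$. This holds for primes. It holds for $A\x$ too, because such a path lies in $A$ and differs from the right side of $A$, whose length is $p+1$.

Conversely, take an admissible wedge of tilt $m+2$, with corner $v$ and right side of length $p-1$. Let $vo$ be the first edge of its left side. A self-avoiding path from $o$ to $z$ has length at least $p+m$ if it avoids $v$, by (W2). If it visits $v$ without using $ov$, it has length at least $p+l-2$, where $l$ is the length of the shortest cycle through $ov$. So if $l\ge m+2$, moving the corner to $o$ gives a prime of tilt $m$. The inequality $l\ge m+2$ is automatic, except in the exceptional case with $m=2$.

In that case, let $o'$ be the vertex after $o$ on the left side. The word starts with $\x$ exactly when $v$ and $o'$ are adjacent. This does not happen if the word comes from a prime of tilt $2$, whose base is on no triangle. Nor does it happen if it comes from $A\x$, as the triangle $voo'$ would surround the third vertex of $\x$. Finally, suppose that the word does not start with $\x$ and that $l=3$. Then $ov$ is on a triangular face $ouv$ with $u\ne o'$. By the bounds above, moving the corner to $o$ gives a wedge of tilt $2$, in which the only path of length $p+1$ from $o$ to $z$ not using the base is $o,u,v,\rho_2,\dots,z$. Its last prime factor is thus $\x$. The other factor has tilt $1$ and is not $\x$, since $u\ne o'$ and $p\ge2$. So the wedge is a letter $A\x$.

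(b) This is the classical slice decomposition \cite{BG12,BG14}. Delete the base, and let $c_0=o,\dots,c_{j-1}=\rho_1$ be the rest of the contour of its inner face. The increments are those of the distance from $c_i$ to $z$ in the remaining map. Their sum is $(p-1)-(p+m)$. Cut along the leftmost geodesics $\gamma_i$ from $c_i$ to $z$. Then $\gamma_0=\lambda$, and $\gamma_{j-1}$ is $\rho$ without the base. If the $i$-th increment is $+1$, then $\gamma_i$ is the edge $c_ic_{i-1}$ followed by $\gamma_{i-1}$. Otherwise, either $\gamma_{i-1}$ is that edge followed by $\gamma_i$, which is the case ``nothing'', or the edge and the two geodesics bound a wedge with corner $c_i$ and of the stated tilt.

Conversely, start from an infinite ray $\gamma_0$ and read the data from left to right. An increment $+1$ adds an edge at the start of the current ray. An increment $-1$ carrying nothing moves its start one edge forward. A wedge is glued to the ray along its left side minus the first edge, and the new ray follows its right side. By induction and (W1), the current ray is the unique geodesic from its start towards infinity, so the rays are the leftmost geodesics. Lemma~\ref{lem:glue} applies to each gluing, and $(*)$ is excluded by (W2), so the map stays admissible. At the end, erase the common part of $\gamma_0$ and $\gamma_{j-1}$ and add the base. The result is a prime of tilt $m$. It is admissible, since cycles through the base have length at least $m+2>L$.
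\end{proof}

We call (a) and (b) the \emph{rules}. Iterating them turns a word into a sequence of plane trees whose nodes are letters. Along a chain of rules (a) with one-letter words, the tilt increases, so such chains have length at most $L$. Every other node has two children or carries a face. Hence a word of size $s$ gives at most $Cs$ nodes. Conversely, every finite tree built from the rules describes a letter.

\subsection{Tours}

The \emph{tour} of an admissible wedge is a closed walk from $o$, each step of which is declared \emph{up} or \emph{down}. It is defined recursively.
\begin{itemize}
\item For a word, concatenate the tours of its letters.
\item For a single face with $p=1$, go down along $\lambda$ and up along the base.
\item In rule (a), go up from $o$ to $\rho_1$, follow the tour of the word, and go up from $\rho_1$ to $o$.
\item In rule (b), traverse the edges $c_{i-1}c_i$ in order. Such a step is down for an increment $-1$ carrying nothing. Otherwise it is up, and it is followed by the tour of its word if there is one. Finally go up along the base to $o$.
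\end{itemize}
The first step in rule (a) and the up-steps $c_{i-1}c_i$ in rule (b) are called \emph{discovery steps}. Match up-steps with later down-steps as parentheses. Then:
\begin{enumerate}
\item[(T1)] matched steps traverse the same edge in opposite directions;
\item[(T2)] the unmatched down-steps trace $\lambda$ from $o$ to $z$, after which the unmatched up-steps trace $\rho$ from $z$ to $o$;
\item[(T3)] the endpoints of the discovery steps are the vertices not on $\lambda$, each taken once.
\end{enumerate}
These properties follow by induction. Indeed, in a product or in rule (b), the new matchings are exactly the edge identifications made by the gluing. In rule (a), the first step is matched with the first edge of the new left side.

Let $u_i$ be the vertex at time $i$. Let the \emph{label} $\ell_i$ be the number of up-steps minus the number of down-steps so far. By (T1) and (T2), for a wedge of tilt $m$ and $i\le j$,
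\begin{equation}\label{eq:cactus}
d(u_i,u_j)\le\ell_i+\ell_j-2\min_{[i,j]}\ell,\qquad \min\ell=-p-m,
\end{equation}
and the final label is $-m$.

\subsection{Wrapping}

To \emph{wrap} a wedge $X$ of tilt $m\ge3$, glue $\rho$ to the first $p$ edges of $\lambda$. The glued path is the \emph{seam}. The result is a disc $\Delta$ of perimeter $m$ with inner vertex $o$.

\begin{lemma}\label{lem:wrap}
A disc $\Delta$ of perimeter $m\ge3$ with inner vertex $o$ is a wrapped wedge if and only if no cycle shorter than $m$ surrounds $o$. In that case, if $X_1\cdots X_q$ is the prime factorization of one such wedge, there are exactly $q$ possible seams, and they give the cyclic shifts of this product.
\end{lemma}

\begin{proof}
Assume the condition on cycles, and pass to the universal cover of $\Delta\setminus\{o\}$. This is a strip. The boundary lifts to a line $(b_j)_{j\in\mathbb Z}$ at the bottom, and the edges at $o$ hang from the top. Let $\tau$ be the deck transformation with $\tau b_j=b_{j+m}$. A closed walk that winds $i$ times around $o$ has length at least $|i|m$, as one sees by splitting it into cycles. So the line is geodesic. Put $h(v)=\lim_{j\to+\infty}(d(v,b_j)-j)$. Then $h(b_j)=-j$ and $h(\tau v)=h(v)-m$. Define records and descending paths with this height. Records exist, and they form a $\tau$-invariant set.

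Let $\gamma$ be the leftmost descending path that starts with a given record. It stays weakly to the left of some descending path that reaches the line, and $h$ is bounded below in that region. So $\gamma$ reaches the line, and then follows it. Thus $\gamma$ and $\tau\gamma$ meet, and they coincide from their first common vertex $z$ on. The part of $\gamma$ after $\tau^{-1}z$ is mapped into itself by $\tau$, so it lies entirely on the line. As in Lemma~\ref{lem:factor}, the region between $\gamma$ and $\tau\gamma$ is a wedge of tilt $m$ with apex $z$. Its translates tile the strip, so it wraps to $\Delta$.

Conversely, if $\Delta$ is the wrapping of $X$, then the strip is the two-sided product of copies of $X$. The heights of the copies fit together into a $1$-Lipschitz function that drops by $m$ under $\tau$. This gives the condition on cycles. The function equals $h$ up to a constant, since descending paths lead to the line. By Lemma~\ref{lem:factor}, the leftmost paths from the records are those that separate the prime factors.
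\end{proof}

\begin{lemma}\label{lem:wrapadm}
Let $X$ be a wedge of tilt $m$, with inner face degrees in $F$, that wraps to $(\Delta,o)$.
\begin{enumerate}
\item[(i)] If $m>L$ and all powers of $X$ are admissible, then $\Delta$ is admissible.
\item[(ii)] If $\Delta$ has girth at least $L-1$, and each of its cycles of length at most $L$ that surrounds a vertex surrounds $o$, then $X$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A cycle of length at most $L$ does not surround $o$, so the disc it bounds lifts to a power of $X$.

(ii) Suppose that a cycle of $X$ of length at most $L$ surrounds a vertex. Its image is a closed walk that winds around this vertex, so it contains a cycle. Since $\Delta$ is loopless and has girth at least $L-1$, the image is that cycle. Its inside is the image of the original inside, which does not contain $o$. This is a contradiction.
\end{proof}

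Call a word \emph{cyclic} if writing it twice gives a word, which is automatic in the ordinary case. Apply the two lemmas with $m=k$. In the exceptional case, discard the seams that fall cyclically between a letter of $\cU_1$ and a following $\x$. We obtain:

\begin{cor}\label{cor:cyclic}
The counting measure on $\cP_s$, with the marked edge forgotten, is the image under wrapping of the measure on cyclic words of tilt $k$ and size $s$ that gives weight $k/q$ to a word with $q$ letters.
\end{cor}

Wrapping gives a second bound on distances. For times $i\le j$, let $-b$ and $-b'$ be the minimal labels before $i$ and after $j$ respectively. By (T2) and \eqref{eq:cactus}, $d(u_i,\lambda_b)\le\ell_i+b$ and $d(u_j,\rho_{b'-m})\le\ell_j+b'$. Since $\rho_{b'-m}$ is glued to $\lambda_{b'-m}$,
\begin{equation}\label{eq:cactus2}
d_\Delta(u_i,u_j)\le\ell_i+\ell_j+2\max(b,b')+m .
\end{equation}

\section{Step II: Convergence of the labelled tree}\label{sec:II}

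\subsection{Criticality}

The letters of $\cU_\iota$ are called \emph{basic}. A single face can be viewed as a wedge of tilt $1$ or $2$, according to the parity of its degree. This gives a basic letter in the ordinary case, and the word $\x\x\x$ gives one in the exceptional case.

\begin{lemma}\label{lem:insert}
Let $Y$ be an admissible wedge of tilt $2$, or the square of an admissible wedge of tilt $1$. There are basic letters $X$ and $X'$ such that $X'$ contains $Y$ and $|X'|=|X|+|Y|$.
\end{lemma}

\begin{proof}
In both cases $Y$ is a word of tilt $2$. If $L\ge3$, take any basic $X$ and let $X'$ correspond to the word $YX$ in rule (a). If $L=2$, let $X$ be a single face and put $Y$ on one of its increments $-1$ in rule (b).
\end{proof}

Applied to faces, this gives size differences $\lcm(2,j)$ for all $j\in F$. So the differences between sizes of basic letters have greatest common divisor exactly $g$.

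Let $y_m(t)=\sum_{X\in\cU_m}t^{|X|}$. The rules give equations $y_m=\Phi_m(t,y)$ with non-negative coefficients, where $y$ lists the series of the non-empty classes of tilt at most $L$. For $m\le L-2$, the function $\Phi_m$ is a polynomial. For $m\ge L-1$,
\[
\Phi_m=\sum_{j\in F}t^j\,[u^{-m-1}]\Bigl(u+W_1+\frac{1+W_2}{u}\Bigr)^{j-1},
\]
where the polynomial $W_i(t,y)$ counts the words of tilt $i$.

Every non-empty class $\cU_m$ has a rule with two basic children whose tours start at different labels. In (a), take a word of basic letters. In (b), use two increments $-1$ at different heights. Conversely, a letter of $\cU_m$ can be a child of one of $\cU_{m-2}$ for $3\le m\le L$, and a letter of $\cU_2$ can be a child of a basic letter. So the Jacobian matrix $J$ of the system for $y$ is irreducible, and all components of $y$ have the same radius of convergence $t_c\in(0,1]$. They are finite at $t_c$, because $y_\iota\ge t^Cy_\iota^2$.

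\begin{lemma}\label{lem:critical}
The series $\Phi_m$, $m\le L+2$, converge near $(t_c,y(t_c))$, and at this point $J$ has spectral radius $1$. If $F$ is infinite, then $t_c<1/2$.
\end{lemma}

\begin{proof}
For $0<t<t_c$ we have $y'=\partial_t\Phi+Jy'$, where $y'>0$ and $\partial_t\Phi$ is non-negative and non-zero. So $J$ has spectral radius less than $1$. By monotonicity and irreducibility, at $t_c$ its entries are finite and its spectral radius is at most $1$.

Suppose that $F$ is infinite, and let $\theta_c=t_c(W_1+2\sqrt{1+W_2})$. By the local limit theorem, the term of index $j$ in $\partial\Phi_L/\partial W_2$ is of order $j^{1/2}\theta_c^{\,j}$. This series converges since $J$ is finite, so $\theta_c<1$. This gives the convergence of the $\Phi_m$, and also $t_c<1/2$.

Finally, if the spectral radius were less than $1$ at $t_c$, the implicit function theorem would continue $y$ analytically beyond $t_c$. This contradicts Pringsheim's theorem.
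\end{proof}

\subsection{Cells}

We reduce to trees with one type, as in \cite{Mi08}. Give a basic letter $X$ the probability $t_c^{|X|}/y_\iota(t_c)$, and cut its tree at the basic nodes. The pieces are called \emph{cells}. They are i.i.d.\ and form a Bienaym\'e--Galton--Watson tree. A cell has a size $w$, a number $\xi$ of children, and displacements $Y_1,\dots,Y_\xi$. The latter are the labels at which the tours of the children start, relative to the start of its own tour. A cell contributes at most $C(w+\xi)$ steps to the tour.

Let $J'$ be $J$ without the row and column of index $\iota$. Its spectral radius is less than $1$. By the implicit function theorem, the other equations therefore have a finite non-negative solution when $t$ and $y_\iota$ slightly exceed their critical values. This solution dominates the series that count trees cut at their basic nodes. So $w$ and $\xi$ have exponential moments.

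\begin{lemma}\label{lem:centered}
We have $\E\xi=1$ and $\E\sum_iY_i=0$.
\end{lemma}

\begin{proof}
Define the \emph{level} of a letter or word as the average of the first and last labels of its tour. Let $J(\theta)$ be the matrix $J$ in which each child has the extra weight $e^{\mathrm i\theta\delta}$, where $\delta$ is its level minus that of its parent. Put $\varphi(\theta)=\E\sum_ie^{\mathrm i\theta Y_i}$. Summing over the lines of descent inside a cell identifies $1-\varphi$ with a Schur complement:
\[
\det(I-J(\theta))=(1-\varphi(\theta))\det(I-J'(\theta)).
\]
At $\theta=0$ the left side vanishes and the last factor does not. So $\varphi(0)=1$, and it remains to show that $\det(I-J(\theta))$ is an even function.

In rule (a), the word has the level of its parent. In rule (b), let $0=h_0,\dots,h_{j-1}=-m-1$ be the partial sums of the increments. The word on the $i$-th increment has relative level $\frac12(h_{i-1}+h_i)-\frac12(h_0+h_{j-1})$. So reversing the order of the increments, and of the letters in each word, changes the sign of all relative levels. In the ordinary case this shows that $J(\theta)$ itself is even.

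In the exceptional case, the reverse of a word need not be a word. Write the rows of $I-J(\theta)$ as linear forms in variables $u_1,\dots,u_4$; including an empty class does not change the determinant. Let $\Lambda_i$ be the form obtained in the same way from the words of tilt $i$. The rows are
\[
u_1-\Lambda_3,\qquad u_2-\Lambda_4+t_c^3e^{-\mathrm i\theta/2}\Lambda_3,\qquad u_m-\alpha_m\Lambda_1-\alpha'_m\Lambda_2\quad(m=3,4),
\]
with $\alpha_m,\alpha_m'$ even in $\theta$. The last term of the second row removes the words that start with $\x$.

By inclusion--exclusion on the forbidden pairs, which cannot overlap, the sum over words equals the sum over \emph{all} sequences of letters with $y_2$ replaced by $y_2-y_1t^3$. Unrestricted sequences can be reversed. Hence each $\Lambda_i$ has even coefficients in the variables $u_1,\hat u_2,u_3,u_4$, where $\hat u_2=u_2-t_c^3e^{\mathrm i\theta/2}u_1$. Now add $t_c^3e^{-\mathrm i\theta/2}$ times the first row to the second, which becomes
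\[
\hat u_2+2t_c^3\cos(\theta/2)\,u_1-\Lambda_4 .
\]
All coefficients are now even, and neither operation has changed the determinant.
\end{proof}

The quantities $\bar w=\E w$, $\sigma^2=\operatorname{Var}\xi$ and $\beta^2=\E\sum_iY_i^2$ are positive and finite. We set
\begin{equation}\label{eq:c}
c=\Bigl(\frac{8\beta^4}{\sigma^2\bar w}\Bigr)^{1/4},\qquad\text{so that}\qquad a_s=\beta\sqrt{2/\sigma}\,(s/\bar w)^{1/4}.
\end{equation}

\begin{rem}
For $F=\{4\}$, $L=4$, the system is $y_2=t^4+y_2^2$, with displacements $\pm1$. So $(\bar w,\sigma^2,\beta^2)=(2,1,1)$ and $c^4=4$. For $F=\{3\}$, $L=3$, it is $y_1=t^3+y_1^3$, with displacements $1,0,-1$. So $(\bar w,\sigma^2,\beta^2)=(2,2,2/3)$ and $c^4=8/9$. As $n=3v-6$, this gives the constant $c_4$ of Corollary~\ref{cor:tri}. For 5-connected triangulations, with $x=t^3$, the system is
\[
y_1=x^3+x^2y_1+xy_1^2+y_1^3+2(x+y_1)y_2,\qquad y_2=y_1^4+(x^2+2xy_1+3y_1^2)y_2+y_2^2 .
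\]
\end{rem}

To make $\xi$ aperiodic, from now on we cut at each basic node only with probability $1/2$, independently. A new cell is a subcritical tree of old cells. The exponential moments and Lemma~\ref{lem:centered} persist, since $\varphi$ becomes $\varphi/(2-\varphi)$. The quantities $\bar w,\sigma^2,\beta^2$ are all doubled, so \eqref{eq:c} is unchanged. We can now apply the following special case of \cite[Theorem~1.1]{ADGM}.

\begin{thm}[Addario-Berry, Donderwinkel, Goldschmidt and Mitchell]\label{thm:snake}
Let $\xi$ have mean $1$, variance $\sigma^2>0$, a finite third moment, and support of greatest common divisor $1$. Assume that $\E\sum_iY_i=0$, that $\beta^2=\E\sum_iY_i^2<\infty$, and that $\PP(\max_i|Y_i|>y)=o(y^{-4})$. Let $H$ and $R$ be the height and the label along the contour of the tree conditioned to have $N$ nodes, with time rescaled to $[0,1]$. Then, in distribution for the uniform topology,
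\[
\bigl(N^{-1/2}H,\ N^{-1/4}R\bigr)\longrightarrow\bigl(\tfrac2\sigma\,\e,\ \beta\sqrt{2/\sigma}\,Z\bigr).
\]
\end{thm}

\subsection{Conditioning on the size}

Let $\cN$ be the number of cells of the tree and $T$ its total size. We have $\PP(\cN=N)\sim(2\pi\sigma^2)^{-1/2}N^{-3/2}$. The generating function of $T$ solves $f(t)=\E[t^wf(t)^\xi]$. The smooth implicit-function schema \cite[Section~VII.4]{FS}, with period $g$, gives for $\iota$-feasible $s$
\begin{equation}\label{eq:T}
\PP(T=s)\sim g\sqrt{\frac{\bar w}{2\pi\sigma^2}}\;s^{-3/2}\sim\frac g{\bar w}\,\PP(\cN=N),\qquad N=\lfloor s/\bar w\rfloor .
\end{equation}
These probabilities are only polynomially small, and the cells in depth-first order are the first terms of an i.i.d.\ sequence. Hence the following holds with high probability under either conditioning:
\begin{itemize}
\item[(L)] each cell contributes $O(\log s)$ steps, and the partial sums of the sizes, and of the numbers of discovery steps, stay within $o(s)$ of their means.
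\end{itemize}
In particular $\cN=N+o_\PP(N)$ given $T=s$.

\begin{lemma}\label{lem:size}
The convergence in Theorem~\ref{thm:snake} also holds for the tree conditioned on $T=s$.
\end{lemma}

\begin{proof}
We argue by absolute continuity, as in \cite{Ko}. Fix $a<1$ and reveal the first $\lfloor aN\rfloor$ cells. Let $W$ be their total size and $j$ the number of subtrees left to explore. The likelihood ratio between the conditionings on $T=s$ and on $\cN=N$ is
\[
\frac{\PP(T_1+\dots+T_j=s-W)}{\PP(\cN_1+\dots+\cN_j=N-\lfloor aN\rfloor)}\cdot\frac{\PP(\cN=N)}{\PP(T=s)},
\]
where the $T_i$ and the $\cN_i$ are i.i.d.\ copies. Given $\cN=N$, we have $W=as+o_\PP(s)$, and $j/\sqrt N$ is tight in $(0,\infty)$. Also $s-W$ automatically lies in the right class modulo $g$. By \eqref{eq:T}, the variables $T/\bar w$ and $\cN$ are attracted to the same stable law of index $1/2$, with lattice spans $g/\bar w$ and $1$. Gnedenko's local limit theorem then shows that the first fraction tends to $g/\bar w$. So the ratio tends to $1$, and the two laws of the revealed cells are at total variation distance $o(1)$.

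These cells determine the contour up to time $a-o_\PP(1)$. So the convergence holds on $[0,a]$ for every $a<1$. The same argument applied to the mirror image of the tree gives tightness near time $1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:coding}}

Take a cyclic word weighted as in Corollary~\ref{cor:cyclic}, with an extra factor $t_c^{|X|}$, and cut it as above. It consists of an initial cell and of independent trees of cells. The size and the number of children of the initial cell have exponential moments, by Lemma~\ref{lem:critical} and the argument used for the other cells. The one-big-jump principle for the regularly varying law \eqref{eq:T} then gives $|\cP_s|\sim Ct_c^{-s}s^{-3/2}$. It also shows that, given the total size $s$, one of the trees has size $s-O_\PP(1)$. Given everything else, this tree is simply conditioned on its size.

We take this giant tree, assign to each cell the corner of its letter, and put $Z_s=R/a_s$. Then (i) is Lemma~\ref{lem:size}. Up to $O_\PP(1)$ steps at each end, the tour of the word runs through the cells in contour order. The tour of a child returns to its starting vertex and lowers the label by $\iota$. So by (L), while the tour is in a cell, its position and label stay within $O(\log s)$ of those of the cell. Now (ii) follows from \eqref{eq:cactus} and \eqref{eq:cactus2}. We also get, for the length $p$ of the seam,
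\begin{equation}\label{eq:p}
p/a_s=-\min Z_s+o_\PP(1).
\end{equation}

By (T3) and \eqref{eq:p}, all but $o_\PP(s)$ vertices are off the seam and are discovered by a cell of the giant tree. For such a vertex $u$, let $r(u)$ be the first contour time of that cell. For the $i$-th cell this time is $i/\cN+o_\PP(1)$, since the tree has height $o_\PP(s)$. The tour visits all vertices, so the remaining ones can also be given times at which $v_s$ is close to them. Then (iii) follows from (L). \qed

\section{Step III: Bottlenecks and the distance to the boundary}\label{sec:III}

\begin{lemma}\label{lem:neck}
For each $B$ there is a constant $C_B$ with the following property. The probability that $\Delta_s$ has a cycle of length at most $B$ that surrounds $o$, and whose inside has size in $[K,s-K]$, is at most $C_BK^{-1/2}$.
\end{lemma}

\begin{proof}
Mark a vertex on such a cycle and cut along the cycle. This gives an admissible disc $I$ containing $o$, and an outer part $O$. The \emph{type} of $I$ records its perimeter and the possible data of families of internally disjoint ears of total length at most $L$. The data of a family are the ends and lengths of its ears, and the list of the regions they cut out that surround a vertex. There are finitely many types.

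A cycle of length at most $L$ that is not contained in $I$ meets the interior of $I$ in such a family. So replacing $I$ by an admissible disc of the same type preserves admissibility.

For each type that occurs, fix one pair $(I_0,O_0)$. The map $I\mapsto I\cup O_0$ is injective, since $O_0$ is located by the marked boundary edge. The map $O\mapsto I_0\cup O$ has bounded multiplicity, since $I_0$ is located by the choice of an edge at $o$. Both maps take values in $\bigcup_{s'}\cP_{s'}$ and change the size by a constant. By Lemma~\ref{lem:coding}, the number of elements of $\cP_s$ in question is therefore at most
\[
C_B\,t_c^{-s}\sum_{m=K}^{s-K}m^{-3/2}(s-m)^{-3/2}\le C'_B\,K^{-1/2}\,t_c^{-s}s^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:distance}]
The seam shows that $d(o,\partial\Delta_s)\le p$. By \eqref{eq:p}, it remains to prove the reverse inequality up to $o_\PP(s^{1/4})$. Let $\gamma$ be a geodesic from $o$ to the boundary, extended by at most $k$ boundary edges to the end of the seam. Split $\gamma$ at its visits to the seam. Each piece lifts to the wedge, where $h(\rho_i)=p-i$ and $h(\lambda_i)=p+k-i$ for $i\ge1$.

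Consider a piece from the $i$-th to the $j$-th vertex of the seam. If $i=0$, its length is at least $j-k$, by (W1). If $i\ge1$ and its two ends lift to the same side, its length is at least $|i-j|$. Otherwise we call it a \emph{crossing}, and its length is at least $|i-j|-k$. So if there are $Q$ crossings,
\[
p\le|\gamma|+k(Q+1).
\]
A crossing of length $l$, closed up along the seam, is a cycle of length at most $2l+k$ that surrounds $o$.

Suppose that $Q\ge\varepsilon s^{1/4}$ and $|\gamma|\le\varepsilon^{-1}s^{1/4}$. In the middle third of the crossings, one has length at most $4\varepsilon^{-2}$. Its cycle has bounded length, and is at distance at least $Q/4$ from both $o$ and the boundary when $s$ is large. The parts of $\Delta_s$ inside and outside this cycle thus have sizes tending to infinity. By Lemma~\ref{lem:neck}, this has probability $o(1)$. Since $|\gamma|\le p+k=O_\PP(s^{1/4})$, we get $Q=o_\PP(s^{1/4})$.
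\end{proof}

\section{Step IV: Construction of the cap}\label{sec:IV}

We prove Lemma~\ref{lem:cap}. By Lemma~\ref{lem:glue}, it is enough to find an admissible disc $G$ of perimeter $k$, with an inner vertex and with a convex boundary. In the exceptional case we also need that no ear of length $3$ joins two non-consecutive boundary vertices.

\subsection{The ordinary case}

By Euler's formula, a cycle of length at most $k$ whose inside has size at least $s/3$ surrounds at least $s/18-k$ vertices. Given $\Delta_s$, it therefore surrounds $o$ with probability at least $1/20$ when $s$ is large. By Lemma~\ref{lem:neck}, with high probability $\Delta_s$ has no cycle of length at most $k$ whose inside has size in $[s/3,2s/3]$.

Fix such a disc, with $s$ large. Among its sub-discs of perimeter at most $k$ and size greater than $2s/3$, let $G$ have minimal size. It has inner vertices, so its perimeter is $k$. An ear that is no longer than the boundary distance between its ends would split $G$ into two discs of perimeter at most $k$. By minimality, the larger one would have size in $[s/3,2s/3]$. So there is no such ear, and the boundary of $G$ is convex.

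\subsection{The exceptional case}

Here $k=5$. Take boundary vertices $a_i$ and inner vertices $b_i,c_i,e_i$, for $i\in\mathbb Z/5\mathbb Z$, and one more inner vertex $\omega$. Let $G$ consist of the $35$ triangles
\[
a_ia_{i+1}c_i,\quad a_ib_ic_i,\quad a_{i+1}c_ib_{i+1},\quad e_ib_ic_i,\quad e_ic_ib_{i+1},\quad e_{i-1}e_ib_i,\quad \omega e_ie_{i+1}.
\]
One reads from this list that every $3$-cycle is a face. Also, two non-adjacent vertices have at most two common neighbours, and if there are two then these are adjacent. So every $4$-cycle bounds two triangles, and $G$ is admissible.

The boundary has no chord, and the inner neighbours of $a_i$ are $c_{i-1},b_i,c_i$. None of these is equal or adjacent to an inner neighbour of $a_{i+2}$. So ears between non-consecutive boundary vertices have length at least $4$. \qed

\section{Step V: Removing the boundary}\label{sec:V}

The map $M_n'$ is biased by its numbers of vertices and of occurrences. We show that both are exponentially concentrated in wedges. A crude comparison then transfers this to $M_n$.

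\subsection{Counting occurrences in wedges}

Consider an infinite i.i.d.\ sequence of cells, read as a forest in depth-first order. Let $X^{(i)}$ be the letter described by the subtree of the $i$-th cell. Let $e(i)$ be the number of inner edges of $X^{(i)}$ that are inner edges of no child subtree. Let $f(i)$ be the number of occurrences of $G$ in $X^{(i)}$ that lie in no child subtree. These two sequences are stationary and ergodic.

\begin{lemma}\label{lem:means}
We have $\E e(1)=\bar w/2$ and $0<\E f(1)<\infty$.
\end{lemma}

\begin{proof}
Over a whole tree, whose letter has size $T$ and perimeter $\pi$, the sum of the $e(i)$ is $(T-\pi)/2$. We have $\pi\le T$, and by \eqref{eq:cactus} and Lemma~\ref{lem:size}, $\pi=o_\PP(s)$ given $T=s$. So $\E[\pi\mid T]\le\varepsilon T+C_\varepsilon$ for every $\varepsilon>0$. Since $\E T=\infty$, the total perimeter of the first $j$ trees is negligible compared with their total size as $j\to\infty$. The ergodic theorem gives $\E e(1)=\bar w/2$. It also gives $\E f(1)<\infty$, since each edge belongs to a bounded number of occurrences.

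Choose a corner and an apex on the boundary of $G$ so that the two sides differ in length by $1$ or $2$. By convexity, shortest paths between boundary vertices follow the boundary, so (W1) and (W2) hold. By Lemma~\ref{lem:insert}, some basic letter contains $G$. Hence $\E f(1)>0$.
\end{proof}

Let $\kappa=\E f(1)/\bar w$. Let $\nu>0$ be the mean number of discovery steps of a cell, divided by $\bar w$. Fix $\varepsilon>0$. Call $X^{(i)}$ \emph{small} if $|X^{(i)}|\le K$. Let $e_K(i)$ and $f_K(i)$ equal $e(i)$ and $f(i)$ if $X^{(i)}$ is small, and $0$ otherwise. Choose $K$ so that this truncation changes both means by at most $\varepsilon$. The truncated variables are bounded, and each depends on a bounded number of consecutive cells.

Consider an admissible wedge of tilt at most $L+2$ and size at most $2n$, cut into an initial cell and a forest. Call it \emph{typical} if the initial cell has size at most $\varepsilon n$, and if along the forest the partial sums of $w$, $e_K$, $f_K$ and of the numbers of discovery steps stay within $\varepsilon n$ of their means. By the Chernoff and Hoeffding bounds, there is $\eta>0$ such that
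\begin{equation}\label{eq:atypical}
\sum_X t_c^{|X|}\,\PP(X\text{ is not typical})\le Ce^{-\eta n},
\end{equation}
where the probability refers to the random cuts.

Suppose that a large map $M\in\cM_n$ is glued from one or two typical wedges and a part of bounded size. By Lemma~\ref{lem:means}, all but $O(\varepsilon n)$ of its edges are inner edges of small letters. An occurrence that lies in no small letter has an inner edge among the remaining ones, because its faces are connected through its inner edges. So there are $O(\varepsilon n)$ such occurrences.

Conversely, an occurrence in a small letter is still one in $M$. Indeed, if two of its boundary vertices were identified, its complement would be bounded by cycles of length at most $L$. The complement would then contain no vertex, and $M$ would not be large.

So the number of occurrences is $\sum_if_K(i)+O(\varepsilon n)$. The boundaries of the wedges have $O(\varepsilon n)$ vertices, so (T3) also gives the number of vertices. In conclusion,
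\begin{equation}\label{eq:counts}
M\text{ has }2\kappa n+O(\varepsilon n)\text{ occurrences and }2\nu n+O(\varepsilon n)\text{ vertices},
\end{equation}
with implied constants that do not depend on $\varepsilon$.

\subsection{Cutting a sphere into wedges}

\begin{lemma}\label{lem:cut}
For large $n$, every $M\in\cM_n$ that is not a tree can be cut into one or two admissible wedges of tilt at most $L+2$, and possibly one face of degree at most $L+1$. The pieces determine $M$ up to $Cn$ choices.
\end{lemma}

\begin{proof}
Suppose first that the girth is at most $L+1$, and cut along a shortest cycle. Each side is a single face or a disc with an inner vertex. By Lemma~\ref{lem:wrap}, such a disc can be unwrapped from any inner vertex $o$. If both sides have inner vertices, then both are admissible, and Lemma~\ref{lem:wrapadm}(ii) applies.

If one side is a face, consider a cycle of length at most $L$ that surrounds a vertex in the other side. It is not separating in $M$. So it bounds that face, or that face together with an adjacent triangle. There are at most four such cycles. Choose an inner vertex $o$ on none of them. They all surround $o$, and Lemma~\ref{lem:wrapadm}(ii) applies again.

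Suppose now that the girth is finite and at least $L+2$. Slit $M$ along a self-avoiding path with $\lfloor L/2\rfloor+1$ edges. This gives a disc of perimeter $L+1$ or $L+2$. Any cycle of this disc other than its boundary projects to a closed walk that contains a cycle of $M$, so it has length at least $L+2$. The same two lemmas apply.

To recover $M$, one wraps the wedges, closes the boundary in one of boundedly many ways, and chooses a root.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:remove}}

The complement of an occurrence in a map of $\cM_n$ is an admissible disc, because $G$ has an inner vertex. Together with Lemma~\ref{lem:cap}, this shows that the first triple in (i) is uniform among the $2n|\cP_s|$ triples made of a map of $\cM_n$, an occurrence, and a vertex outside that occurrence. Each map belongs to at most $Cn^2$ triples. Hence
\[
|\cM_n|\ge C^{-1}t_c^{-2n}n^{-5/2}.
\]

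By Lemma~\ref{lem:cut} and \eqref{eq:atypical}, at most $Cn\,t_c^{-2n}e^{-\eta n}$ maps of $\cM_n$ other than trees violate \eqref{eq:counts}. Large trees appear only when $F$ is infinite. There are at most $4^n$ of them, and in that case $t_c<1/2$. So for every $\varepsilon>0$, the map $M_n$ satisfies \eqref{eq:counts} with high probability. The number of triples containing $M_n$, divided by $n^2$, is thus bounded and converges in probability to $4\kappa\nu>0$. This proves (i).

For (ii), the word that wraps to $\Delta_s$ is typical with high probability, by \eqref{eq:atypical}. Then all but $O(\varepsilon n)$ occurrences are counted by the $f_K(i)$, whose partial sums are linear up to $\varepsilon n$. The centre of an occurrence counted by $f_K(i)$ is an inner vertex of $X^{(i)}$. By (T3), it is discovered by a cell whose index is within $CK$ of $i$. As the time of a cell is asymptotically proportional to its index, letting $\varepsilon\to0$ gives (ii). \qed

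\section{Conclusion}\label{sec:conclusion}

The four lemmas of Section~\ref{sec:structure} are now proved, and with them Theorem~\ref{thm:main}.

The hypothesis $L\le\max(4,\min F)$ loses nothing for triangulations and quadrangulations. For other sets of degrees, the class can remain infinite for larger $L$, and we do not treat that range. The obstacle is already in Lemma~\ref{lem:glue}. For instance, when $F=\{5\}$ and $L=6$, two pentagons glued along two consecutive edges of a geodesic create a separating $6$-cycle. This can happen anywhere along the glued sides, and not only at the corner, so the letters of a word can no longer be chosen independently. We expect the Brownian sphere to be the limit in this example too, but a different decomposition would be needed.

\end{document}
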